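\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The $r$-Camassa--Holm equation]{Global conservative solutions of the $r$-Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $r$-Camassa--Holm equation governs the geodesics of the right-invariant $W^{1,r}$ metric on the diffeomorphisms of the line or of the circle. Its Cauchy problem is solved in the energy space: for every $1<r<\infty$, every datum in $W^{1,r}$ generates a global weak solution, which passes through wave breaking without loss of energy. On the circle, this solution is shown to be unique and to depend continuously on the datum when $(1+\sqrt5)/2<r\le2$. The proof of uniqueness traps an arbitrary solution between two time translates of a given one. Conditional uniqueness results are obtained for all the other exponents.
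\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Camassa--Holm (CH) equation \cite{CH} is the geodesic equation of the right-invariant $H^1$ metric on a diffeomorphism group. Replacing $H^1$ by $W^{1,r}$, Cotter, Holm and Pryer \cite{CHP} obtained the $r$-Camassa--Holm ($r$-CH) equation
\begin{equation}\label{rCH}
m_t+[u\,m]_x+m\,u_x=0,\qquad m=\vp(u)-[\vp(u_x)]_x,\qquad \vp(z)=|z|^{r-2}z .
\end{equation}
(A factor $1/(r-1)$ in front of $[\vp(u_x)]_x$ has been removed by a dilation of $(t,x)$.) We take $1<r<\infty$ and $x\in\Omega$, where $\Omega=\R$ or $\Omega=\T=\R/\mathbb Z$; the value of the period plays no role. The formally conserved energy is
\begin{equation}
E(u)=\int_\Omega\left(|u|^r+|u_x|^r\right)\ud x .
\end{equation}

For $r=2$, the Cauchy problem is well understood. Smooth solutions can break \cite{CE}, global weak solutions exist in $H^1$ \cite{XZ}, and energy-conserving ones exist \cite{BC,HR} and are unique \cite{BCZ}. This theory, like its extensions to higher nonlinearities (see, e.g., \cite{CSZ}), inverts $1-\partial_x^2$ by a convolution. The non-local term of the equation is then a bounded pressure, which in Lagrangian variables is a Lipschitz function of the unknowns.

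For $r\ne2$, the relation between $u$ and $m$ is nonlinear. The coefficients $|u|^{r-2}$ and $|u_x|^{r-2}$ of its linearisation vanish or blow up at the zeros and at the critical points of $u$, however smooth $u$ may be. Multi-peakon solutions were constructed in \cite{CHP} for $r\ge2$, and their collisions were studied numerically. If the term $\vp(u)$ is dropped, one gets the $r$-Hunter--Saxton equation of Cotter, Deasy and Pryer \cite{CDP}, which Bauer, Lu and Maor \cite{BLM} solved explicitly on the line. For \eqref{rCH} itself, we know of no existence or uniqueness theorem for general data when $r\neq 2$, even for short times.

Our main results are the following. For all $1<r<\infty$ and all $u_0\in W^{1,r}(\Omega)$, there is a global \emph{conservative} weak solution (Theorem~\ref{existence}). In particular, multi-peakon data generate solutions that continue through all collisions. For $\Omega=\T$ and
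\begin{equation}\label{range}
\tfrac12\big(1+\sqrt5\,\big)<r\le2,
\end{equation}
conservative solutions are unique and depend continuously on the data (Theorem~\ref{uniqueness}), so that the problem is globally well posed in the energy space. For the remaining exponents we prove uniqueness on $\T$ only under an additional assumption on one of the two solutions (Proposition~\ref{conditional}).

Two observations replace the convolution formula. The first is that a primitive of $m$ satisfies a Riccati equation containing no pressure. The pressure is then needed only through its time integral, which is continuous and solves a monotone problem at each time. For $r<2$, that problem is only H\"older stable. The second observation is that it obeys a comparison principle in which time translates of a solution serve as barriers. This restores a Lipschitz estimate after integration in time.

Several tools come from earlier work. Energy-based labels were used in \cite{BC,HR}, and the $r$-th root of the Jacobian in \cite{BLM}. The selection of characteristics by a balance law is due to Bressan, Chen and Zhang \cite{BCZ}, following Dafermos \cite{Daf}. The comparison with translates is in the spirit of the sliding method for elliptic equations \cite{BN}.

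Section~\ref{s:formal} contains the formal computations, and Section~\ref{s:aux} treats the two halves of the Lagrangian system separately. Existence is proved in Section~\ref{s:ex}. In Section~\ref{s:char}, every periodic conservative solution is shown to come from the Lagrangian system, whose uniqueness is the subject of Section~\ref{s:un}. Wave breaking and the exponents outside \eqref{range} are discussed in Section~\ref{s:other}.

\section{Formal derivation of the balance laws}\label{s:formal}

Throughout, $s=r/(r-1)$, and $\vp_*(z)=|z|^{s-2}z$ is the inverse of $\vp$. Let $\kappa=\int_\T\vp(u_0)\ud x$ if $\Omega=\T$, and $\kappa=0$ if $\Omega=\R$. We introduce functions $W$ and $M$ on $\Omega$ by
\begin{equation}\label{WM}
W_x=\vp(u)-\kappa,\qquad M=\vp(u_x)-W,
\end{equation}
so that $m=\kappa-M_x$. Equation \eqref{rCH} is the $x$-derivative of the integrated form used in \cite{CHP},
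\begin{equation}\label{integrated}
[W-\vp(u_x)]_t-[u\,\vp(u_x)]_x+\tfrac{r+1}{r}|u|^r+\tfrac1r|u_x|^r=0,
\end{equation}
and the function of time left free in $W$ is chosen so that \eqref{integrated} holds. With $f=\kappa u+|u|^r/r$, this reads
\begin{equation}\label{Meq}
M_t+[uM]_x=f+\tfrac1r|u_x|^r-Wu_x,
\end{equation}
or, in Riccati form,
\begin{equation}\label{Ric}
M_t+uM_x=f-\tfrac1s|M+W|^s .
\end{equation}
Multiplying \eqref{Ric} by $s\vp_*(M)$ and using $|M+W|^s=u_x(M+W)$, we find
\begin{equation}\label{balance}
\big[|M|^s\big]_t+\big[u|M|^s\big]_x=\vp_*(M)\,(sf-Wu_x).
\end{equation}
Where the slope is large, $|M|^s$ is equivalent to $|u_x|^r$. Thus \eqref{balance} is the energy balance, written so that the pressure, which involves $W_t$, does not appear.

Let $y(t,\xi)$ be the characteristics and $U=u(t,y)$. We write $y_\xi=|q|^r$ and $v=q\,u_x(t,y)$, and we always use the abbreviations
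\begin{equation*}
a=\vp(q),\qquad b=\vp(v),\qquad J=|q|^r .
\end{equation*}
If $Z$ is the increment of $W+\kappa x$ along the characteristics since $t=0$, the equations become
\begin{subequations}\label{Lag}
\begin{gather}
r\,q_t=v,\qquad b=\pi+aZ,\qquad \pi_t=\tfrac1r\,a|U|^r-Za_t,\label{Laga}\\
U_\xi=a\,v,\qquad Z_\xi=J\vp(U)-J_0\vp(U_0),\label{Lagb}
\end{gather}
\end{subequations}
where the middle equation of \eqref{Laga} defines $\pi$. Wave breaking corresponds to a zero of $q$.

\section{Two auxiliary problems}\label{s:aux}

\subsection{Evolution along a characteristic}
For given continuous functions $V(t)$ and $f(t)$, consider
\begin{equation}\label{ODE}
r\,q_t=\vp_*(\pi+aV),\qquad \pi_t=af-Va_t ,
\end{equation}
with $q$, $a=\vp(q)$ and $\pi$ absolutely continuous. We use the generalised Pr\"ufer variables of half-linear equations \cite{DR}. Let $(S(\theta),K(\theta))$ be the periodic $C^1$ parametrisation of the curve $|S|^r+|K|^s=1$ with
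\[
S'=\vp_*(K)/r,\qquad K'=-\vp(S)/s,\qquad (S,K)(0)=(0,1).
\]
Both functions change sign after a half-period $\varpi$. Put $q=N^{1/r}S(\theta)$ and $\pi=N^{1/s}K(\theta)$, so that $N=|q|^r+|\pi|^s$. The ratio $\pi/a=K/\vp(S)$ has $\theta$-derivative $-1/(s|S|^r)$ and, by \eqref{ODE}, time derivative $f-|\pi/a+V|^s/s$. As long as $N>0$, the zeros of $q$ are simple and \eqref{ODE} is equivalent to
\begin{equation}\label{polar}
\theta_t=F,\qquad N_t=H\,N,
\end{equation}
where
\begin{align*}
F&=|K+V\vp(S)|^s-sf|S|^r,\\
H&=\big(\vp(S)-V|S|^{r-2}\vp_*(K)\big)\,\vp_*\big(K+V\vp(S)\big)+sf\vp(S)\vp_*(K).
\end{align*}
These functions are $\varpi$-periodic in $\theta$. For bounded $V$ and $f$,
\begin{equation}\label{FH}
|H|\le C\big(1+|S|^{r-2}\big),\qquad F\ge\tfrac12\quad\text{when $|S|$ is small}.
\end{equation}

\begin{lem}\label{lemODE}
Let $|V|,|f|\le A$ on $[0,T]$. For every non-zero initial value, \eqref{ODE} has a unique solution on $[0,T]$. It depends continuously on the initial value and on $(V,f)$ in the uniform norm. There are $C=C(r,A,T)$ and times $t_1,\dots,t_n\in[0,T]$, with $1\le n\le C$, such that
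\begin{equation}\label{ODEest}
C^{-1}N(0)\le N(t)\le CN(0),\qquad |S(\theta(t))|\ge C^{-1}\min_j|t-t_j| .
\end{equation}
Moreover, $\|a_t\|_{L^r(0,T)}\le CN(0)^{1/s}$.
\end{lem}

\begin{proof}
The function $F$ is bounded and continuous, so Peano's theorem gives $\theta$. By \eqref{FH}, $S(\theta(t))$ crosses a fixed neighbourhood of $0$ monotonically, with a speed bounded above and below. The number of crossings is therefore bounded, and the second estimate in \eqref{ODEest} follows. Since $r(2-r)<1$, the function $1+|S(\theta(t))|^{r-2}$ is bounded in $L^r(0,T)$. This gives $N$ and its bounds, as well as the bound for $a_t=|q|^{r-2}\vp_*(\pi+aV)/s$.

For $r\le2$ we have the elementary inequality
\begin{equation}\label{elem}
|\vp(z)-\vp(\tilde z)|\le2|z|^{r-2}|z-\tilde z| .
\end{equation}
Hence, for every $r$,
\[
|F-\tilde F|\le C\big(1+|S(\theta)|^{r-2}\big)|\theta-\tilde\theta|+C|V-\tilde V|+C|f-\tilde f| ,
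\]
and Gronwall's lemma gives uniqueness and continuous dependence for $\theta$. The same then holds for $N$, because $H$ is continuous where $S\neq0$ and is uniformly integrable along solutions.
\end{proof}

\subsection{The constraint at a fixed time}
Let $I$ be the line or a circle $\R/L\mathbb Z$; functions on a circle are identified with periodic functions on $\R$. For given $q,\pi,g$ on $I$, consider
\begin{equation}\label{ell}
U_\xi=av,\qquad Z_\xi=J\vp(U)-g,\qquad \vp(v)=\pi+aZ .
\end{equation}
We call $(q,\pi,g)$ \emph{$B$-admissible} if the norms of $q$ in $L^\infty$ and of $\pi,g$ in $L^s\cap L^\infty$ are at most $B$, and if $\int J\ud\xi\ge1/B$ on every interval of length $B$.

\begin{lem}\label{lemell}
For $B$-admissible data, \eqref{ell} has a unique solution $(U,Z,v)\in W^{1,r}\times W^{1,s}\times L^r$. These norms, and the norms of $U,Z$ in $W^{1,\infty}$, are bounded in terms of $r$, $B$ and $L$. For fixed $g$, the solution is a uniformly continuous function of $(q,\pi)\in L^\infty\times L^s$ on the set of $B$-admissible data.
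\end{lem}

\begin{proof}
Summing over intervals of length $B$ gives the Poincar\'e inequality
\begin{equation}\label{Poin}
\|h\|_p\le C\big(\|J^{1/p}h\|_p+\|h_\xi\|_p\big),\qquad p\in\{r,s\}.
\end{equation}
Thus the convex functional $\int_I\big(\frac1r|v|^r+\frac1rJ|U|^r-\pi v-gU\big)\ud\xi$ is coercive on the subspace $\{av-U_\xi=0\}$ of $W^{1,r}\times L^r$, and it has a minimiser of bounded norm. The map $(U,v)\mapsto av-U_\xi$ is onto $L^r$. Indeed, on each interval of length $B$ (or on one period), the integral of $av$ can be prescribed by taking $v$ proportional to $q$, and $U$ is then a primitive vanishing at the end points. There is therefore a Lagrange multiplier $Z\in L^s$, and the Euler--Lagrange equations are \eqref{ell}. As $|a|^s=J$, the bound for $Z$ follows from \eqref{ell} and \eqref{Poin}. The $W^{1,\infty}$ bounds are then read off \eqref{ell}.

For two sets of data with the same $g$, write $\Delta h=h_2-h_1$. Expanding $\int_I[\Delta U\,\Delta Z]_\xi\ud\xi=0$, we get
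\begin{multline}\label{mono}
\int_I\big(\Delta v\,\Delta b+J_1\,\Delta U\,\Delta\vp(U)\big)\ud\xi\\
=\int_I\big(\Delta v\,(\Delta\pi+Z_2\Delta a)-v_2\,\Delta a\,\Delta Z-\vp(U_2)\,\Delta J\,\Delta U\big)\ud\xi .
\end{multline}
The right-hand side is at most $C(\|\Delta\pi\|_s+\|\Delta a\|_\infty+\|\Delta J\|_\infty)$. The map $\vp:L^r\to L^s$ is uniformly monotone and uniformly continuous on bounded sets. Hence $\|\Delta v\|_r$, $\|\Delta b\|_s$ and $\|q_1\Delta U\|_r$ tend to zero with the right-hand side. By \eqref{ell} and \eqref{Poin}, so do $\|\Delta U\|_{W^{1,r}}$ and $\|\Delta Z\|_{W^{1,s}}$ when $\|\Delta q\|_\infty+\|\Delta\pi\|_s\to0$. This proves uniqueness and continuity.
\end{proof}

\section{Global weak solutions: existence}\label{s:ex}

\begin{definition}\label{defcon}
Let $u_0\in W^{1,r}(\Omega)$. A continuous function $u$, defined on a time interval containing $0$, is a \emph{conservative solution} of $r$-CH with datum $u_0$ if
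\begin{itemize}
\item $u(t)$ is locally bounded in $W^{1,r}(\Omega)$, and $u_x$ is locally square integrable in $(t,x)$;
\item $u(t)\to u_0$ in $W^{1,r}(\Omega)$ as $t\to0$;
\item there is a continuous function $W(t,x)$, $x\in\Omega$, such that \eqref{WM}, \eqref{integrated} and \eqref{balance} hold in the sense of distributions.
\end{itemize}
\end{definition}

\begin{rem}
The square integrability, automatic for $r\ge2$, makes the right-hand side of \eqref{balance} locally integrable. For $r=2$, the function $W$ is locally Lipschitz, and the product rule turns \eqref{balance} into the usual balance law for $u_x^2$.
\end{rem}

\begin{thm}\label{existence}
Let $1<r<\infty$, let $\Omega=\R$ or $\T$, and let $u_0\in W^{1,r}(\Omega)$. Then $r$-CH has a conservative solution on $\R\times\Omega$ with datum $u_0$. It satisfies $E(u(t))\le E(u_0)$ for all $t$, with equality for almost all $t$.
\end{thm}

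Define $y_0$ by $\xi=y_0(\xi)+\int_0^{y_0(\xi)}|u_0'|^r\ud x$. The labels $\xi$ range over $I=\R$ if $\Omega=\R$, and over $I=\R/L\mathbb Z$, with $L=1+\|u_0'\|_r^r$, if $\Omega=\T$. The initial values for \eqref{Lag} are
\begin{equation}\label{data}
q_0=\big(1+|u_0'(y_0)|^r\big)^{-1/r},\quad v_0=q_0\,u_0'(y_0),\quad U_0=u_0(y_0),\quad Z_0=0,
\end{equation}
so that $y_0'=J_0$ and $|q_0|^r+|v_0|^r=1$. A \emph{Lagrangian solution} on $[0,T]$ is a solution of \eqref{Lag}, \eqref{data} such that $q,v$ are bounded and $(U,Z,v)$ is continuous in time with values in $W^{1,r}\times W^{1,s}\times L^r$. Here \eqref{Laga} holds for almost every $\xi$, in the sense of \eqref{ODE}, and \eqref{Lagb} holds for every $t$. We set $y=y_0+\int_0^tU\ud t$. Since $J_t=av=U_\xi$, we have $y_\xi=J$; in the periodic case, $\int_IJ\ud\xi=1$. The system is invariant under the time reversal
\begin{equation}\label{reverse}
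(t,q,v,U,Z)\mapsto(-t,q,-v,-U,-Z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{existence}]
There are four steps:
\begin{itemize}
\item a fixed point argument solves \eqref{Lag} for a short time;
\item the energy is conserved, although $Z$ is only known to be continuous in time;
\item the energy controls $Z$, so the solution is global;
\item the Lagrangian solution defines a conservative solution.
\end{itemize}

\textbf{Step 1: Local existence.}
Let $g=J_0\vp(U_0)$ and choose $B$ such that $(q_0,b_0,g)$ is $B$-admissible. Let $A$ bound the norms of $U$ in $L^r\cap L^\infty$ and of $Z$ in $L^s\cap L^\infty$ in Lemma~\ref{lemell}, for all $2B$-admissible data. For $\tau\le1$, let $\mathcal K$ be the set of continuous pairs $(U,Z)$ on $[0,\tau]\times I$ satisfying these bounds at each time. It is convex, and closed for locally uniform convergence.

Given $(U,Z)\in\mathcal K$, we solve \eqref{ODE} for each $\xi$, with $V=Z$, $f=|U|^r/r$ and initial value $(q_0,b_0)$. By Lemma~\ref{lemODE} and H\"older's inequality in time,
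\[
\int_{t_1}^{t_2}|Za_t|\ud t\le C\Big(\int_{t_1}^{t_2}|Z|^s\ud t\Big)^{1/s}.
\]
Consequently,
\begin{equation}\label{modulus}
\|q(t_2)-q(t_1)\|_\infty\le C|t_2-t_1|,\qquad \|\pi(t_2)-\pi(t_1)\|_{L^s\cap L^\infty}\le C|t_2-t_1|^{1/s}.
\end{equation}
For $\tau$ small, depending only on $r$, $B$ and $I$, the data $(q(t),\pi(t),g)$ are thus $2B$-admissible. Solving \eqref{ell} at each time defines a map from $\mathcal K$ to itself.

By Lemma~\ref{lemell} and \eqref{modulus}, the image of this map is equicontinuous, hence relatively compact. The map is also continuous. Indeed, if a sequence converges in $\mathcal K$, then the corresponding $(q,\pi)$ converge pointwise and boundedly by Lemma~\ref{lemODE}. Every cluster point of the images solves \eqref{ell} for the limit data, and that solution is unique. The Schauder--Tychonoff theorem gives a fixed point, which is a Lagrangian solution.

The same argument applies at any later initial time $t_0$, with the unknown $Z-Z(t_0)$ and the data $(q,b,J\vp(U))(t_0)$.

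\textbf{Step 2: Conservation of the energy.}
Consider any Lagrangian solution on $[0,T]$, and let $\mathcal E(t)=\int_I(J|U|^r+|v|^r)\ud\xi$ and $f=|U|^r/r$. We first note that $a_t\in L^r([0,T]\times I)$. On a set of labels of finite measure this follows from Lemma~\ref{lemODE}. On the line, $\sup_t|q-1|\le|v_0|+\int_0^T|v|\ud t$ belongs to $L^r$. So, outside a set of finite measure, $q\ge1/2$ and $|a_t|\le C|v|$.

Let the indices $1,2$ refer to two times $t_1,t_2$, in either order. Young's inequality gives
\[
\tfrac1s\,\Delta\mathcal E\ \ge\ \int_I\big(v_1\Delta b+U_1\,\Delta(J\vp(U))-f_1\Delta J\big)\ud\xi .
\]
By \eqref{Lagb}, the middle term integrates to $-\int a_1v_1\Delta Z\ud\xi$. By \eqref{Laga},
\begin{equation}\label{increment}
\Delta b-a_1\Delta Z=\int_{t_1}^{t_2}\big((Z_2-Z)\,a_t+af\big)\ud t .
\end{equation}
Using also $J_t=av$, we obtain
\[
\tfrac1s\,\Delta\mathcal E\ \ge\ \int_{t_1}^{t_2}\!\!\int_I\big(v_1(Z_2-Z)\,a_t+a\,(v_1f-vf_1)\big)\ud\xi\ud t .
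\]
We sum this inequality over a partition of a time interval. The sum of the right-hand sides tends to zero with the mesh, because $a,v$ are bounded, $a_t\in L^r$, and $Z,f,v$ are continuous in time in $L^s,L^s,L^r$ respectively. The partition can be traversed in both directions, so $\mathcal E$ is constant, equal to $E_0=E(u_0)$.

\textbf{Step 3: Global bounds.}
In this step, constants depend only on $r$, $E_0$ and $T$. Since $|[\,|U|^r]_\xi|=r|qU|^{r-1}|v|$, we have $\|U\|_\infty\le C_0=((r+1)E_0)^{1/r}$. As $y_\xi=J$ and $|y-y_0|\le C_0T$, every interval of length $\ell=1+E_0+2C_0T$ satisfies $1\le\int J\ud\xi\le C$. Next, \eqref{Laga} gives
\begin{equation}\label{qpi}
[qb-JZ]_t=[q\pi]_t=\tfrac1r|v|^r+Jf-Zav .
\end{equation}
We integrate \eqref{qpi} over such an interval. There, the oscillation of $Z$ is bounded by \eqref{Lagb}, and $|qb|,|av|\le J+|v|^r$. It follows that
\[
\|Z(t)\|_\infty\le C+C\int_0^t\|Z\|_\infty\ud t .
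\]
By Gronwall's lemma and Lemma~\ref{lemODE}, every Lagrangian solution satisfies
\begin{equation}\label{bounds}
|U|+|Z|\le C,\qquad C^{-1}\le|q|+|v|\le C .
\end{equation}
Hence $(q,b,J\vp(U))(t)$ is $B$-admissible with the same $B$ for all $t\le T$, and Step~1 can be repeated up to any time. Negative times are reached by \eqref{reverse}.

\textbf{Step 4: Return to the Eulerian variables.}
Let $W_0$ be a primitive of $\vp(u_0)-\kappa$, and put $V=W_0(y_0)+Z-\kappa(y-y_0)$. Then $V_\xi=J(\vp(U)-\kappa)$. The map $y(t,\cdot)$ is non-decreasing and onto, and $U,V$ are constant on any interval where it is constant. Thus $U=u(t,y)$ and $V=W(t,y)$ define continuous functions $u$ and $W$. The change of variable $x=y(t,\xi)$ shows that $W_x=\vp(u)-\kappa$, that $u_x(t,y)=v/q$ where $q\ne0$, and that
\[
E(u(t))=E_0-\int_{\{q(t)=0\}}|v|^r\ud\xi .
\]
For almost every label, the zeros of $q$ are isolated. By Fubini's theorem, the last integral vanishes for almost all $t$. Weak convergence and the bound $E(u(t))\le E_0$ give $u(t)\to u_0$ in $W^{1,r}$. Also, $u_x^2\ud x=|q|^{r-2}v^2\ud\xi$ is locally integrable in space and time, by \eqref{ODEest}.

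Finally, $q$ and $\hat\pi=b-aV$ solve \eqref{ODE} with $f=\kappa U+|U|^r/r$, and $\hat\pi=aM(t,y)$ almost everywhere. Therefore $q\hat\pi=JM$, $|\hat\pi|^s=J|M|^s$, and
\[
[q\hat\pi]_t=J\big(f+\tfrac1r|u_x|^r-Wu_x\big),\qquad
\big[|\hat\pi|^s\big]_t=J\vp_*(M)\,(sf-Wu_x).
\]
Multiplying by a test function evaluated at $(t,y)$, integrating by parts in $t$ and changing variables, we obtain \eqref{Meq}, which is \eqref{integrated}, and \eqref{balance}.
\end{proof}

\section{Characteristics of conservative solutions}\label{s:char}

The equation $y_t=u(t,y)$ may have many solutions. As in \cite{BCZ}, the balance law selects the right ones. The additional difficulty for $r<2$ is that the source in \eqref{balance} is not bounded by the density.

\begin{pro}\label{representation}
Let $1<r<\infty$. Every conservative solution on $[0,T]\times\T$ is obtained from a Lagrangian solution, through $u(t,y)=U$. In particular, $E(u(t))=E(u_0)$ for almost all $t$.
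\end{pro}

\begin{proof}
\textbf{Step 1: A family of balance laws.}
Define $\theta(t,x)\in\R/\varpi\mathbb Z$ by $M=K(\theta)/\vp(S(\theta))$, and let $\rho=1+|M|^s=|S(\theta)|^{-r}$. We evaluate $F$ and $H$ at $V=W$ and $f=\kappa u+|u|^r/r$. We claim that
\begin{equation}\label{kinetic}
[\rho\beta(\theta)]_t+[u\rho\beta(\theta)]_x=\rho\,\big(H\beta(\theta)+F\beta'(\theta)\big)
\qquad\text{for all }\beta\in C^1(\R/\varpi\mathbb Z).
\end{equation}
For $\beta=1$, this is \eqref{balance}. If $\beta(0)=0$, then $\rho\beta(\theta)=\mathcal B(M)$, where
\[
\mathcal B'(M)=s\vp_*(M)\beta(\theta)-s\beta'(\theta)
\]
is bounded, because $|\vp_*(M)|\le1/|S|$. We use the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}: if $u\in L^\infty_tW^{1,r}_x$, $h\in L^\infty_tL^s_x$, and the index $n$ denotes mollification in $x$, then $[uh_n-(uh)_n]_x\to0$ in $L^1$. Applied to $h=M$ in \eqref{Meq}, it yields
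\[
[\mathcal B(M)]_t+[u\mathcal B(M)]_x=\mathcal B'(M)\big(f-\tfrac1s|u_x|^r\big)+u_x\mathcal B(M),
\]
which is \eqref{kinetic}. The claim follows by linearity.

\textbf{Step 2: Selection of the characteristics.}
Let $G(t,x)=\int_0^x\rho H\ud x$. By \eqref{kinetic}, there is $\zeta\in W^{1,1}_{\rm loc}([0,T]\times\R)$ with
\[
\zeta_x=\rho,\qquad \zeta_t+u\zeta_x=G .
\]
The mean $\int_0^1\zeta\ud x$ is absolutely continuous, so $\zeta$ is locally bounded, and $\zeta(t,\cdot)\to\zeta(0,\cdot)$ locally uniformly as $t\to0$. Let $X(t,\cdot)$ be the inverse of $\zeta(t,\cdot)$, and $\Gamma(t,z)=G(t,X(t,z))$. Then $\Gamma$ is continuous in $z$, and $|\Gamma|\le k(t)(1+|z|)$ with $k\in L^1$. By Carath\'eodory's theorem, $Y'=\Gamma(t,Y)$ has a solution on $[0,T]$ for each initial value. We set $y=X(t,Y)$.

Let $\chi$ be a smooth step function with $\chi'$ supported in $[-1,1]$, and let $\chi_\eps=\chi((\zeta-Y)/\eps)$. By dominated convergence,
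\begin{equation}\label{cutoff}
\iint\rho\,\big|(\partial_t+u\partial_x)\chi_\eps\big|\ud x\ud t
\le C\int_0^T\sup_{|z-Y|\le\eps}|\Gamma(t,z)-\Gamma(t,Y)|\ud t\longrightarrow0 .
\end{equation}
Integrating $\partial_t\chi_\eps$ in space and time, we deduce that $y(t)=y(0)+\int_0^tu(t,y)\ud t$ for almost all $t$. We redefine $y$ by this formula at the remaining times.

For two such curves $y_1,y_2$ and almost all $t$, we have
\begin{equation}\label{between}
\Big[\int_{y_1}^{y_2}\rho\beta\ud x\Big]_0^t=\int_0^t\!\!\int_{y_1}^{y_2}\rho\,(H\beta+F\beta')\ud x\ud t .
\end{equation}
For $\beta=1$, this is the differential equation for $Y_2-Y_1$. For $\beta(0)=0$, we test \eqref{kinetic} with the difference of the two functions $\chi_\eps$ and use \eqref{cutoff}. This test function is bounded and in $W^{1,1}$, and its derivative along $\partial_t+u\partial_x$ is in $L^1_tL^\infty_x$. Its use is thus justified by the commutator lemma with $h=\mathcal B(M)$. The value at $t=0$ is attained because $M(t)\to M(0)$ in $L^s$.

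\textbf{Step 3: The flow is bi-Lipschitz.}
We claim that
\begin{equation}\label{bilip}
C^{-1}|Y_2(0)-Y_1(0)|\le|Y_2(t)-Y_1(t)|\le C|Y_2(0)-Y_1(0)| .
\end{equation}
For $r\ge2$ this is clear, as $\Gamma_z=H$ is bounded. Let $r<2$. Since $\rho|S|^{r-2}=|S|^{-2}\le C(1+u_x^2)$ is integrable, \eqref{between} extends by approximation to continuous $\beta$ that are $C^1$ away from $0$ and satisfy $|\beta'|\le C|S|^{r-2}$. Choose such a function $\beta_*$, equal to $\vp(\theta)$ near $0$, and put $\beta_\pm=\exp(\pm\Lambda\beta_*)$. For $\Lambda$ large, \eqref{FH} gives
\[
H\beta_++F\beta_+'\ge-C\beta_+,\qquad H\beta_-+F\beta_-'\le C\beta_- .
\]
Both integrals $\int_{y_1}^{y_2}\rho\beta_\pm\ud x$ are comparable to $Y_2-Y_1$, so \eqref{bilip} follows from Gronwall's lemma.

\textbf{Step 4: The Lagrangian system.}
Let $Y(t,\xi)$ be the solution, now unique, issued from $\zeta(0,y_0(\xi))$. It is bi-Lipschitz in $\xi$; we put $N=Y_\xi$. The function $Y+\int_0^1\rho\ud x$ agrees for almost all $t$ with another solution, so uniqueness gives $y(t,\xi+L)=y(t,\xi)+1$.

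We substitute $\rho\ud x=N\ud\xi$ in \eqref{between} and differentiate in $\xi$, taking for $\beta$ the constant $1$ and the first sine and cosine of period $\varpi$. For almost every $\xi$, the functions $\theta(t,y)$ and $N$ then agree almost everywhere with a solution of \eqref{polar}. Lift $\theta$ to $\R$ so that $S(\theta)>0$ at $t=0$, and set
\begin{gather*}
q=N^{1/r}S(\theta),\qquad b=N^{1/s}K(\theta)+aW(t,y),\\
U=u(t,y),\qquad Z=W(t,y)-W(0,y_0)+\kappa(y-y_0).
\end{gather*}
These functions are bounded and continuous in $t$, and they satisfy \eqref{Laga} and \eqref{data}. For almost all $t$ we have $y_\xi=N/\rho=J$ and $u_x(t,y)=v/q$, whence \eqref{Lagb}. Dominated convergence extends \eqref{Lagb} to all $t$ and gives the required continuity in norm.
\end{proof}

\section{Global weak solutions: uniqueness}\label{s:un}

\begin{thm}\label{uniqueness}
Let $\frac12(1+\sqrt5)<r\le2$. For every $u_0\in W^{1,r}(\T)$, the conservative solution $u$ with datum $u_0$ is unique. If $u_0^n\to u_0$ in $W^{1,r}(\T)$, then the corresponding solutions converge to $u$ locally uniformly on $\R\times\T$.
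\end{thm}

In this section $r$ satisfies \eqref{range}, and
\[
\alpha=(r-1)^2,\qquad\gamma=\alpha+r-2=r^2-r-1>0 .
\]
As $s\ge2$, the function $\vp_*$ is locally Lipschitz. We fix $T$ and a global Lagrangian solution $(q,v,U,Z)$, and all constants are uniform for $t\in[-1,T+1]$. By \eqref{ODEest} and \eqref{bounds},
\begin{equation}\label{weight}
|q|^{r-2}+|a_t|\le C\sum_{j=1}^n|t-t_j(\xi)|^{r-2},\qquad n\le C .
\end{equation}
In particular, the variation of $a$ on a time interval of length $h$ is at most $Ch^{r-1}$. The proof rests on two lemmas.

\begin{lem}\label{holder}
For $h=|t_2-t_1|\le1$, we have $|\Delta Z|\le Ch^\alpha$ and $|\Delta b-a_1\Delta Z|\le Ch$.
\end{lem}

\begin{proof}
Let $\sigma=h^{r-1}$, so that $|\Delta a|+|\Delta\pi|+|\Delta J|\le C\sigma$, and let
\[
R^s=\int_I\big(|\Delta b|^s+J_1|\Delta\vp(U)|^s\big)\ud\xi .
\]
By \eqref{Lag}, the $L^1$ norms of $\Delta v$, $J_1\Delta U$, $J_1\Delta Z$, $\Delta U_\xi$ and $\Delta Z_\xi$ are at most $C(R+\sigma)$. Since $\int J_1\ud\xi=1$, the same is true of $\|\Delta U\|_\infty$ and $\|\Delta Z\|_\infty$. As $s\ge2$, the left-hand side of \eqref{mono} is at least $R^s/C$. Thus $R^s\le C\sigma(R+\sigma)$, and so $R\le C\sigma^{r-1}=Ch^\alpha$. This proves the first estimate. By \eqref{increment}, the second quantity is at most $C(h^{\alpha+r-1}+h)$, and $\alpha+r-1=1+\gamma$.
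\end{proof}

\begin{lem}[Comparison with time translates]\label{compare}
There are $\Lambda\ge1$, $C$ and $\eps_0>0$ with the following property. Let $t\in[0,T]$ and $0<\eps\le\eps_0$. Let $(\tilde q,\tilde v,\tilde U,\tilde Z)$ be bounded functions on $I$ satisfying \eqref{Lagb} and
\begin{equation}\label{close}
|\tilde q-q(t)|+\big|\tilde b-b(t)-\tilde a\,(\tilde Z-Z(t))\big|\le\eps/\Lambda .
\end{equation}
Then, everywhere on $I$,
\begin{equation}\label{trap}
Z(t+\eps)-C\eps\ \le\ \tilde Z\ \le\ Z(t-\eps)+C\eps .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{reverse}, it suffices to prove the lower bound. The superscript $+$ denotes values at time $t+\eps$. Put $D=\tilde Z-Z^+$ and $\eta=\tilde U-U^+$. From \eqref{close}, Lemma~\ref{holder} and $|\tilde a-a(t)|\,|Z^+-Z(t)|\le C\eps^{1+\gamma}$, we get
\begin{equation}\label{btilde}
\tilde b=b^++\tilde aD+e,\qquad|e|\le C_1\eps,
\end{equation}
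with $C_1$ independent of $\Lambda$. Moreover,
\begin{equation}\label{eta}
\eta_\xi=\tilde a\,(\tilde v-v^+)-(a^+-\tilde a)\,v^+ .
\end{equation}
We show that, for $C_2$ large,
\begin{equation}\label{sign}
\eta_\xi<0\quad\text{almost everywhere on }\{D<-C_2\eps\}.
\end{equation}
The constants are chosen in the order $\Lambda$, $\lambda$, $\eps_0$, $C_2$, where $\lambda>0$ is a small threshold.

\emph{First case: $|q(t)|\le\lambda$.} By \eqref{bounds} and Lemma~\ref{holder}, $v$ keeps its sign on $[t,t+\eps]$, and $|v|\ge c_0>0$ there. If $\Lambda\ge2r/c_0$, then $(q^+-\tilde q)\operatorname{sgn}v^+\ge c_0\eps/(2r)$. Since $\vp'$ is bounded below on bounded sets, $(a^+-\tilde a)v^+\ge c_1\eps$, with $c_1>0$ independent of $\lambda$. If $D\le0$, then \eqref{btilde} and the monotonicity of $\vp_*$ give
\[
\tilde a\,(\tilde v-v^+)\le\tilde a\,\big(\vp_*(b^++e)-\vp_*(b^+)\big)\le C(\lambda+\eps_0)^{r-1}\eps .
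\]
For $\lambda$ and $\eps_0$ small, this is less than $c_1\eps$, so $\eta_\xi<0$.

\emph{Second case: $|q(t)|>\lambda$.} For $\eps_0$ small, $|\tilde a|$ is bounded below and $|a^+-\tilde a|\le C\eps$. If $D<-C_2\eps$ with $C_2$ large, then $\tilde b-b^+$ has the sign of $-\tilde a$, and its modulus is at least $|D|/C$. We use the inequality $|\vp_*(\tilde b)-\vp_*(b^+)|\ge\frac12|b^+|^{s-2}|\tilde b-b^+|$. The first term in \eqref{eta} is then negative and at most $-|b^+|^{s-2}|D|/C$. The second has modulus at most $C\eps|b^+|^{s-1}$. Since $b^+$ is bounded, \eqref{sign} follows for $C_2$ large.

As $\eta$ is periodic, the open set $\{D<-C_2\eps\}$ is not the whole circle. Let $\xi$ belong to one of its components $(\xi_1,\xi_2)$. On this interval $\eta$ decreases, and
\begin{equation}\label{Dxi}
D_\xi=\tilde J\big(\vp(\tilde U)-\vp(U^+)\big)+(\tilde J-J^+)\,\vp(U^+).
\end{equation}
The first term has the sign of $\eta$, and the second is $O(\eps)$. If $\eta(\xi)\ge0$, then $D_\xi\ge-C\eps$ on $(\xi_1,\xi)$. Otherwise $D_\xi\le C\eps$ on $(\xi,\xi_2)$. Since $D=-C_2\eps$ at both end points, $D(\xi)\ge-C\eps$ in either case.
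\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
\textbf{Step 1: The pressure is a measure.}
We apply Lemma~\ref{compare} to the solution itself at time $t$ (on a slightly larger time interval). It gives $Z(t+\eps)\le Z(t)+C\eps$. Hence, for each $\xi$, the distribution $\mu_\xi=|Z_t|+\mathrm dt$ is a measure in time. By this one-sided bound and Lemma~\ref{holder}, $\mu_\xi(\mathcal I)\le C|\mathcal I|^\alpha$ for every interval $\mathcal I\subset[-1,T+1]$. A dyadic decomposition around an arbitrary $t_*\in\R$ then yields
\begin{equation}\label{kato}
\int_{\mathcal I}|t-t_*|^{r-2}\ud\mu_\xi(t)\le C|\mathcal I|^\gamma ,
\end{equation}
the series being convergent because $\gamma>0$.

\textbf{Step 2: Contraction.}
By Proposition~\ref{representation} and time reversal, it suffices to show that any Lagrangian solution $(\tilde q,\tilde v,\tilde U,\tilde Z)$ on $[0,T]$ coincides with the given one. It also satisfies \eqref{bounds} and \eqref{weight}. Suppose that the two agree up to a time $t_0<T$. Let $\mathcal I=[t_0,t_0+\tau]$, with $\tau\le1$, and
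\[
\delta=\operatorname*{ess\,sup}_{\mathcal I\times I}\Big(|\tilde q-q|+\big|\tilde b-b-\tilde a(\tilde Z-Z)\big|\Big).
\]
An integration by parts in \eqref{Laga} gives
\begin{equation}\label{difference}
\tilde b-b-\tilde a(\tilde Z-Z)=\int_{t_0}^t(\tilde a-a)\ud Z-\int_{t_0}^t(\tilde Z-Z)\,\tilde a_t\ud t+\frac1r\int_{t_0}^t\big(\tilde a|\tilde U|^r-a|U|^r\big)\ud t .
\end{equation}
In particular, $\delta\to0$ as $\tau\to0$. Suppose that $\delta>0$. Lemma~\ref{compare}, with $\eps=\Lambda\delta$, gives
\[
|\tilde Z-Z|(t,\xi)\le C\mu_\xi\big([t-\eps,t+\eps]\big),\qquad t\in\mathcal I .
\]
By Fubini's theorem and \eqref{kato}, for all $\xi$ and $t_*$,
\begin{equation}\label{gain}
\int_{\mathcal I}|t-t_*|^{r-2}|\tilde Z-Z|\ud t
\le C\int_{-\eps}^{\eps}\int_{\mathcal I+h}|t-h-t_*|^{r-2}\ud\mu_\xi(t)\ud h\le C\delta\tau^\gamma .
\end{equation}
Taking $t_*=t_0$, we get the same bound without the weight.

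We now estimate all the differences. Since $|\tilde v-v|\le C(\delta+|\tilde Z-Z|)$, we have $|\tilde q-q|\le C\delta\tau^\gamma$. By \eqref{elem}, $|\tilde a-a|\le2\delta|q|^{r-2}$. By \eqref{Lagb}, $\int\tilde J\vp(\tilde U)\ud\xi=\int J\vp(U)\ud\xi$, and so $\int\tilde J(\vp(\tilde U)-\vp(U))\ud\xi=O(\delta)$. At each time there is thus a point where $|\tilde U-U|\le C\delta$. Integrating $\tilde a\tilde v-av$ from this point, we find
\[
\int_{\mathcal I}\|\tilde U-U\|_\infty\ud t\le C\int_{\mathcal I}\int_I\big(\delta|q|^{r-2}+|\tilde Z-Z|\big)\ud\xi\ud t\le C\delta\tau^\gamma .
\]
With \eqref{weight}, \eqref{kato} and \eqref{gain}, these estimates bound each term on the right of \eqref{difference} by $C\delta\tau^\gamma$. Hence $\delta\le C\tau^\gamma\delta$, which is impossible for small $\tau$.

Therefore $\delta=0$. Letting $\eps\to0$ in \eqref{trap} gives $\tilde Z=Z$ on $\mathcal I$, and then $\tilde v=v$ and $\tilde U=U$. By continuity, the two solutions agree on $[0,T]$.

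\textbf{Step 3: Continuous dependence.}
Let $u_0^n\to u_0$ in $W^{1,r}$. By \eqref{bounds}, \eqref{modulus} and Lemma~\ref{lemell}, the functions $(y^n,U^n,Z^n)$, lifted to $\R\times\R$, are locally bounded and equicontinuous. Along a subsequence they converge locally uniformly, and $(u_0^n)'\to u_0'$ almost everywhere. The label maps $\xi^n(x)=x+\int_0^x|(u_0^n)'|^r\ud x$ converge in $W^{1,1}_{\rm loc}$. By Lemma~\ref{lemODE}, $(q^n,v^n)(t,\xi^n(x))$ converges boundedly, for almost every $x$, to the solution of \eqref{Laga} driven by the limit. The equations \eqref{Lagb}, integrated in $\xi$ and written in the variable $x$, pass to the limit as well. The limit is thus the unique Lagrangian solution with datum $u_0$, and the whole sequence converges. As $u^n(t,y^n)=U^n$ and $y^n(t,\cdot)$ is onto, $u^n\to u$ locally uniformly.
\end{proof}

\section{Wave breaking and the other exponents}\label{s:other}

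The next result shows that unbounded slopes occur for every $r$, even for smooth data.

\begin{pro}
Let $u$ be a solution constructed in Theorem~\ref{existence}. If $u_0'$ is bounded, then $u_x$ is bounded for small $|t|$. There is $C_*=C_*(r,E(u_0))$ such that, if $\operatorname{ess\,inf}u_0'<-C_*$, then $u_x$ is not essentially bounded below on $[0,1]\times\Omega$.
\end{pro}

\begin{proof}
Let $V=Z+\frac1r\int_0^t|U|^r\ud t$. By \eqref{bounds}, $|V|\le A(r,E(u_0))$ for $|t|\le1$. Until $q$ vanishes, $z=b/a-V=\vp(u_x(t,y))-V$ solves
\[
z_t=-|z+V|^s/s,\qquad z(0)=\vp(u_0'(y_0)),
\]
and $q$ cannot vanish while $z$ is bounded. This gives the first assertion. If $z(0)\le-2A$, then $z_t\le-|z/2|^s/s$, so $z$ tends to $-\infty$ no later than the time $2^sr/|u_0'(y_0)|$. For $C_*$ large, this happens before $t=1$ on a set of labels of positive measure.
\end{proof}

\begin{pro}\label{conditional}
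Let $u$ be a conservative solution on $[0,T]\times\T$. It is the only one with its datum in each of the following cases:
\begin{enumerate}
\item $1<r\le2$ and $u_x$ is bounded;
\item $r>2$, $\kappa\ne0$ and $|u_x|^{2-r}\in L^1([0,T]\times\T)$.
\end{enumerate}
\end{pro}

\begin{rem}
The conditions in (2) hold if $u>0$ and $m(t)$ is a sum of a bounded number of Dirac masses, that is, for positive multi-peakons. Indeed, between the peaks, $[\vp(u_x)]_x=\vp(u)$ is bounded below, and $|u_x|^{2-r}=|\vp(u_x)|^{s-2}$ with $s-2>-1$.
\end{rem}

\begin{proof}
We compare the Lagrangian solution of $u$ with another one, shortly after a time up to which they agree. Let $D=\tilde Z-Z$ and $\eta=\tilde U-U$. No time translation is needed.

(1) Here $|v|\le C|q|$, so $|q|$ and $|\tilde q|$ are bounded below. Let $\delta(t)=\|\tilde q-q\|_\infty+\|\tilde\pi-\pi\|_\infty$. Then $\tilde b=b+\tilde aD+O(\delta)$. The second case and the last paragraph of the proof of Lemma~\ref{compare} use only $r\le2$, and they give $\|D\|_\infty\le C\delta$. As in the proof of Theorem~\ref{uniqueness}, $\|\eta\|_\infty\le C\delta$. Since $a_t=|q|^{r-2}v/s$ is now a Lipschitz function of $(q,\pi,Z)$, Gronwall's lemma applied to \eqref{Laga} gives $\delta=0$.

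(2) We use the variables of \eqref{polar}, with $V=Z$, and put $\delta(t)=\|\tilde\theta-\theta\|_\infty+\|\tilde N-N\|_1$. We have $U_\xi=NQ(\theta,Z)$, where $Q=\vp(S)\vp_*(K+Z\vp(S))$ is non-decreasing in $Z$. Fix $\lambda$ small. Where $|S|\le\lambda$, the function $Q$ is Lipschitz in $\theta$. Where $|S|>\lambda$, we write $Q=|S|^r\vp_*(K/\vp(S)+Z)$ and use that $\vp_*'$ is bounded below on bounded sets. For $C_2$ large, we obtain
\[
\eta_\xi\le C\big(\delta+|\tilde N-N|\big)-C^{-1}|D|\,\mathbf 1_{\{|S|>\lambda\}}\qquad\text{on }\{D<-C_2\delta\}.
\]
The measure of $\{|S|>\lambda\}$ is bounded below, because $\int J\ud\xi=1$. So, for $C_2$ large, $\{D<-C_2\delta\}$ is not the whole circle. On each of its components, $\eta$ increases by at most $C\delta$. As $\vp$ is locally Lipschitz and $\|\tilde J-J\|_1\le C\delta$, the argument following \eqref{Dxi} gives $D\ge-C\delta$. By symmetry, $\|D\|_\infty\le C\delta$.

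Let $k(t)=1+\int_I\big(|v|^{2-r}+|S|^{r-3}\big)\ud\xi$. It is integrable by the hypothesis, \eqref{bounds} and \eqref{ODEest}. Inequality \eqref{elem} applies now to $\vp_*$, and it gives $\|\eta_\xi\|_1\le Ck\delta$. If $\eta$ has no zero, then
\[
\min|\eta|\int_IJ|U|^{r-2}\ud\xi\le2\,\Big|\int_IJ\big(\vp(\tilde U)-\vp(U)\big)\ud\xi\Big|\le C\delta ,
\]
and the integral on the left is at least $|\kappa|/\|U\|_\infty$. In all cases, $\|\eta\|_\infty\le Ck\delta$. From the formulas for $F$ and $H$, we get $\|\tilde F-F\|_\infty+\|\tilde H-H\|_1\le Ck\delta$. Since $H$ is bounded, Gronwall's lemma applied to \eqref{polar} gives $\delta=0$.
\end{proof}

\section{Conclusion and discussion}

The $r$-CH equation has global conservative solutions for all data of finite energy and all $1<r<\infty$, on the line and on the circle. In the variable $q$, the signed $r$-th root of the Jacobian, wave breaking is a transversal passage through zero. On the circle, and in the range \eqref{range}, the Cauchy problem is globally well posed.

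The lower bound in \eqref{range} comes from the integral $\int a\ud Z$, which drives the slope. The time H\"older exponents obtained for $a$ and $Z$ are $r-1$ and $(r-1)^2$, and their sum exceeds $1$ exactly when $r$ exceeds the golden ratio. We do not know whether this threshold is sharp. For $r>2$ the obstacle is different: it lies at the zeros of $u_x$, rather than at the breaking points. Unconditional uniqueness for these exponents, and uniqueness on the line for $r\ne2$, are not settled here.

\end{document}
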